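\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fid}{\mathrm{F}}
\newcommand{\DB}{\mathrm{D}_{\mathrm B}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\sd}{\mathbf{stddev}}
\DeclareMathOperator{\Poi}{Poi}

\title{Quantum state certification with optimal tolerance in fidelity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
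\maketitle

\begin{abstract}
We study \emph{tolerant} quantum state certification: given copies of an
unknown state $\rho$ and a description of a state $\sigma$ of rank at most
$r$, decide whether their infidelity is at most $\eta$ or more than $\eps$.
B\u{a}descu, O'Donnell and Wright showed that $O(d/\eps)$ copies suffice in
dimension $d$ when $\eta=0$. We show that for every $\eta\le .99\eps$,
\[
 O\left(\frac r\eps+\frac{r^2\eta^2}{\eps^3\log^4(e+r\eta^2/\eps^2)}\right)
\]
copies suffice. For all $\eps$ below a universal constant, we prove that this
is optimal up to constant factors in the worst case over $\sigma$. The
algorithm estimates a smoothed infidelity, which interpolates between the
Bures $\chi^2$-divergence and the infidelity itself.
\end{abstract}

\section{Introduction}

A device built to prepare a mixed state $\sigma\in\C^{d\times d}$ will in fact
prepare some other state $\rho$. A useful test of the device should reject it
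when $\rho$ is far from $\sigma$, but should accept it when the error is
small. Errors are commonly reported in terms of the \emph{infidelity}
$1-\Fid(\rho,\sigma)$, where $\Fid(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$.
It is therefore natural to state both requirements in these terms.

The main theorem of B\u{a}descu, O'Donnell and Wright~\cite{BOW19} gives a test
that uses $O(d/\eps)$ copies of $\rho$ and rejects when the infidelity exceeds
$\eps$. It accepts when the Bures $\chi^2$-divergence of $\rho$ from $\sigma$
is at most $.49\eps$. This is a demanding condition, since a state can have
arbitrarily small infidelity and infinite $\chi^2$-divergence. Measured in
infidelity, the tolerance that their analysis provides is of order
$\eps/\sqrt d$ (see Section~\ref{sec:prior-quantum}).

One can tolerate infidelity $\eps/2$ by learning $\rho$, at a cost of
$O(d^2/\eps)$ copies~\cite{PSW25}. These two approaches differ by a factor of
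$\sqrt d$ in tolerance and a factor of $d$ in cost. How many copies does a
given tolerance $\eta$ actually require?

\subsection{Our results}

Say that an algorithm \emph{$(\eta,\eps)$-certifies} $\sigma$ if, for every
$\rho$ and with probability at least $2/3$, it outputs ``close'' when
$1-\Fid(\rho,\sigma)\le\eta$ and ``far'' when $1-\Fid(\rho,\sigma)>\eps$. It
may perform any joint measurement on its copies of $\rho$. Throughout, we write
\[
 \Psi(x)=1+\frac{x}{\log^4(e+x)}.
\]

\begin{theorem}\label{thm:main}
Fix any constant $\gamma\in(0,1)$. Let $\sigma$ be a known state of rank at
most $r$, let $0<\eps<1$, and let $0\le\eta\le(1-\gamma)\eps$. Then $\sigma$
can be $(\eta,\eps)$-certified using
\[
 O\left(\frac r\eps\cdot\Psi\Bigl(\frac{r\eta^2}{\eps^2}\Bigr)\right)
\]
copies of $\rho$. The implied constant depends only on $\gamma$.
\end{theorem}

There is no assumption on $\rho$ or on the nonzero eigenvalues of $\sigma$.
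The bound is optimal, including its logarithmic factor.

\begin{theorem}\label{thm:lower}
Let $r\ge2$ and $0\le\eta<\eps\le1/1600$. There is a state $\sigma$ on $\C^r$
such that $(\eta,\eps)$-certifying $\sigma$ requires
$\Omega\bigl((r/\eps)\cdot\Psi(r\eta^2/\eps^2)\bigr)$ copies.
\end{theorem}

We record the two ends of this tradeoff.

\begin{corollary}\label{cor:ends}
Let $r\ge2$ and $\eps\le1/1600$. In the worst case over $\sigma$ of rank at
most $r$:
\begin{enumerate}
\item The largest tolerance achievable with $O(r/\eps)$ copies is
$\eta=\Theta(\eps/\sqrt r)$.
\item If $\eta/\eps$ is any fixed constant in $(0,1)$, the copy complexity is
$\Theta\bigl(r^2/(\eps\log^4r)\bigr)$.
\end{enumerate}
\end{corollary}

For $\eta\gg\eps/\sqrt r$, the best previous upper bound we know of is
$O(r^2/\eps)$, from tomography. Theorem~\ref{thm:main} improves on it
throughout its range. For example, tolerance $\eta=\eps/r^{1/4}$ costs only
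$\Theta(r^{3/2}/(\eps\log^4r))$ copies.

We mention two further consequences. First, one can run our test alongside
that of~\cite{BOW19}, with both error probabilities reduced by repetition, and
output ``close'' if either test does. With $r=d$, this keeps their $\chi^2$
guarantee at no asymptotic cost. Second, applying Theorem~\ref{thm:main} to a
constant-size grid of thresholds estimates $\Fid(\rho,\sigma)$ to any fixed
additive error with $O(r^2/\log^4r)$ copies. For fixed error, this improves the
$O(r^2)$ bound of~\cite{Wan26a} and matches the lower bound of~\cite{Wan26b}.

Our results concern the number of copies. We do not claim that the measurement
has small circuits, and we do not treat the regime $\eta/\eps\to1$.

\subsection{Outline of the paper}

Section~\ref{sec:prior} discusses earlier work and Section~\ref{sec:prelim}
collects standard facts. Section~\ref{sec:estimators} describes unbiased
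estimators for entire functions of a state, and expresses their variance in
terms of a Gaussian matrix. Section~\ref{sec:smoothed} introduces the smoothed
infidelity, approximates it multiplicatively by an entire function, and proves
Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}.

\section{Prior work on tolerant testing and estimation}\label{sec:prior}

\subsection{Prior quantum work}\label{sec:prior-quantum}

\paragraph{Certification.}
O'Donnell and Wright~\cite{OW15} determined the copy complexity of certifying
the maximally mixed state, and~\cite{BOW19} extended the upper bound to all
states and to fidelity. Later work has studied the dependence on
$\sigma$~\cite{OWa25} and restricted measurements~\cite{CHLL22,WC26,SST26}.

The test of~\cite{BOW19} first depolarizes both states, so that the smallest
eigenvalue of $\sigma$ is $\delta=\Omega(\eps/d)$. We use the same step. If the
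infidelity is $\eta$, one can write
$\rho=(\sqrt\sigma+E)(\sqrt\sigma+E)^\dagger$ with $\hs E^2=2\eta$, and then the
Bures $\chi^2$-divergence is $O(\eta+\eta^2/\delta)$. So their test implicitly
tolerates a small multiple of $\eps/\sqrt d$. What is new in the first item of
Corollary~\ref{cor:ends} is that this order cannot be improved.

\paragraph{Fidelity estimation.}
Wang~\cite{Wan26a} considered the same tolerant problem as we do, and solved it
with $O(r^2/(\eps-\eta)^2)$ copies. His algorithm restricts $\rho$ to the
support of $\sigma$, as ours does, and then applies the tomography algorithm of
Pelecanos, Spilecki and Wright~\cite{PSW25}. When $\eta\le(1-\gamma)\eps$, the
triangle inequality for Bures distance shows that this approach needs only
$O(r^2/\eps)$ copies. Nearly quadratic lower bounds for additive fidelity
estimation are due to Wang~\cite{Wan26b} and to Lee and Jo~\cite{LJ26}. For
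small constant error, the bound of~\cite{Wan26b} is $\Omega(d^2/\log^4d)$.

\paragraph{Polynomial estimators and moment matching.}
Following~\cite{PSTW26,FOW26}, the complexity of estimating the spectrum of a
state, or the trace distance between two states, was determined by Bakshi,
Singh and Tan~\cite{BST26}, by Chen, Gao and Wang~\cite{CGW26}, and by
Wang~\cite{Wan26b}. For small constant error it is $\Theta(d^2/\log^4d)$.

These are the works closest to ours in technique. As in~\cite{BST26,CGW26}, we
estimate an approximation of the target function with quantum
$U$-statistics~\cite{GB10}. As in~\cite{CGW26}, the factor $\log^4$ comes from
Taylor coefficients that decay like $1/(2k)!$. The new ingredients in our upper
bound are the statistic and its variance bound. That bound is relative to the
mean, remains useful down to $O(d/\eps)$ copies, and loses nothing when the
eigenvalues of $\sigma$ span many scales.

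Our lower bound uses randomly rotated spectra with matching moments, as
does~\cite{Wan26b}, and a second moment calculation in the style of the quantum
Ingster--Suslina method~\cite{OWa25}. The general theorem of~\cite{Wan26b} asks
for $\Omega(\log d)$ matching moments. To get a tight bound for every $\eta$,
we give a direct argument that needs only $O(\log(e+d\eta^2/\eps^2))$ of them.

\subsection{Prior classical work}

For distributions on $d$ points, Acharya, Daskalakis and Kamath~\cite{ADK15}
showed that tolerance in $\chi^2$-divergence costs nothing. Daskalakis, Kamath
and Wright~\cite{DKW18} showed that constant-factor tolerance in Hellinger
distance requires $\Omega(d/\log d)$ samples. Canonne, Jain, Kamath and
Li~\cite{CJKL22} found the tradeoff between tolerance and sample complexity in
total variation distance, up to logarithmic factors. Their question is the
model for ours. Building moment-matching priors from orthogonal polynomials is
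a standard idea in this literature; see~\cite{VV11,WY19}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$, $\hs\cdot$ and $\|\cdot\|_1$ for the operator,
Hilbert--Schmidt and trace norms.

\subsection{Fidelity}

The Bures distance $\DB(\rho,\sigma)=\sqrt{2(1-\Fid(\rho,\sigma))}$ is a metric.
It does not increase under quantum channels, and it satisfies
$\DB(\rho,\sigma)^2\le\|\rho-\sigma\|_1$. The fidelity is concave in each
argument and equals $\tr\sqrt{\sqrt\sigma\rho\sqrt\sigma}$.

\begin{fact}[\cite{FC95}]\label{fact:FC}
$\DB(\rho,\sigma)^2$ is the maximum of $\sum_i(\sqrt{p_i}-\sqrt{q_i})^2$ over
all measurements, where $p$ and $q$ are the outcome distributions for $\rho$
and $\sigma$.
\end{fact}

We also use the following lower bound, which is stated in this form
in~\cite{BOW19}.

\begin{theorem}[\cite{OW15}]\label{thm:OW}
Let $d$ be even and $0<\beta\le1/2$. Distinguishing $I/d$ from the class of
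states with $d/2$ eigenvalues $(1+2\beta)/d$ and $d/2$ eigenvalues
$(1-2\beta)/d$, with success probability $2/3$, requires $\Omega(d/\beta^2)$
copies.
\end{theorem}

\subsection{Gaussian matrices}

Let $G$ denote a $d\times d$ matrix of independent standard complex Gaussians,
so that $\E|G_{uv}|^2=1$ and $\E G_{uv}^2=0$. Wick's formula states that
\[
 \E\prod_{i=1}^kG_{u_iv_i}\overline{G_{u'_iv'_i}}
 =\sum_{\pi\in\mathfrak S_k}\prod_{i=1}^k
   \mathbf 1\bigl[u_i=u'_{\pi(i)},\ v_i=v'_{\pi(i)}\bigr].
\]

\begin{lemma}\label{lem:wick}
For all $A,B\in\C^{d\times d}$ and integers $j\ge0$,
\[
 \E\bigl|\tr\bigl((GA)^jGB\bigr)\bigr|^2
 \le(j+1)\,\hs B^2\prod_{i=1}^j\bigl(\hs A^2+i\|A\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $k=j+1$. Write the trace as
$\sum_{u,v}\prod_{i\in\mathbb Z_k}G_{u_iv_i}(A_i)_{v_iu_{i+1}}$, where $A_0=B$
and all other $A_i$ equal $A$. In the term of Wick's formula indexed by $\pi$,
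the matrix $A_i$ shares its row index with $\overline{A_{\pi(i)}}$ and its
column index with $\overline{A_{\pi(i+1)-1}}$. Let $s$ be the shift
$i\mapsto i+1$, and put $\tau=\pi^{-1}s^{-1}\pi s$. The term is then a product
of traces of the form
$\tr(A_iA^\dagger_{\pi(i+1)-1}A_{\tau(i)}\cdots)$, one for each cycle of
$\tau$. Every $A_i$ and every $A_i^\dagger$ occurs exactly once in this product.

By H\"older's inequality, we may bound each trace using the Hilbert--Schmidt
norm for any two of its factors and the operator norm for the rest. Do this so
that $B$ and $B^\dagger$ both receive the Hilbert--Schmidt norm. If $\tau$ has
$c(\tau)$ cycles, the term has absolute value at most
\[
 \hs B^2\,\hs A^{2c(\tau)-2}\,\|A\|^{2k-2c(\tau)}.
\]
Each $\tau$ arises from at most $k$ permutations $\pi$, because the centralizer
of $s$ has order $k$. The lemma follows from the identity
$\sum_{\tau\in\mathfrak S_k}x^{c(\tau)}=x(x+1)\cdots(x+k-1)$.
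\end{proof}

\section{Unbiased estimators for entire functions}\label{sec:estimators}

The next proposition is a Poissonized form of the variance formula for quantum
$U$-statistics~\cite{GB10}; compare~\cite{BST26,CGW26}. We prove the version
that we need.

\begin{proposition}\label{prop:estimator}
Let $f:\C^{d\times d}\to\C$ be entire and real on Hermitian matrices, with
$|f(X)|\le Ce^{C\|X\|}$ for some $C$. For every $n>0$, there is an algorithm
that draws $N\sim\Poi(n)$, measures $\rho^{\otimes N}$, and outputs a real
number $\widehat f$ satisfying
\[
 \E\widehat f=f(\rho),\qquad
 \Var\widehat f=\sum_{k\ge1}n^{-k}\,\E\bigl|f_k(G\sqrt\rho)\bigr|^2 .
\]
Here $f_k(X)$ is the part of $f(\rho+X)$ that is homogeneous of degree $k$ in
$X$.
\end{proposition}

\begin{proof}
Write $f(X)=\sum_{j\ge0}\tr(O_jX^{\otimes j})$, where $O_j$ commutes with
permutations of the tensor factors. The $O_j$ are uniquely determined, and they
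are Hermitian because $f$ is real on Hermitian matrices. Cauchy's estimates and
polarization give $\|O_j\|\le C_1^{j+1}/j!$ for some $C_1$ depending on $C$ and
$d$. The algorithm measures the observable
\[
 \sum_{j=0}^Nn^{-j}\sum_{\text{distinct }i_1,\dots,i_j\in[N]}
 O_j^{(i_1,\dots,i_j)},
\]
where the superscript lists the copies on which $O_j$ acts. The norms of the
summands total at most $C_1e^{C_1N/n}$. This has finite second moment, which
justifies the rearrangements below.

The falling factorial $N^{\downarrow j}$ has mean $n^j$, so
$\E\widehat f=f(\rho)$. For the second moment, the number of pairs consisting
of a $j$-tuple and a $j'$-tuple with exactly $k$ common elements is
$\binom jk\binom{j'}kk!\,N^{\downarrow(j+j'-k)}$. For each such pair, the
product of the two operators has expectation
$\tr(\rho^{\otimes k}O_{j,k}O_{j',k})$, where
\[
 O_{j,k}=\tr_{k+1,\dots,j}\bigl(O_j(I^{\otimes k}\otimes\rho^{\otimes(j-k)})\bigr).
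\]
Setting $H_k=\sum_{j\ge k}\binom jkO_{j,k}$, we obtain
\[
 \E\widehat f^{\,2}=\sum_{k\ge0}n^{-k}\,k!\,\tr(\rho^{\otimes k}H_k^2).
\]
The term $k=0$ is $f(\rho)^2$. Finally, $f_k(X)=\tr(H_kX^{\otimes k})$, and
$\sqrt\rho^{\,\otimes k}H_k$ commutes with permutations. Wick's formula
therefore gives
\[
 \E|f_k(G\sqrt\rho)|^2=k!\,\hs{\sqrt\rho^{\,\otimes k}H_k}^2
 =k!\,\tr(\rho^{\otimes k}H_k^2).\qedhere
\]
\end{proof}

\section{Smoothed infidelity estimation}\label{sec:smoothed}

In Sections~\ref{sec:statistic} and~\ref{sec:variance}, $\sigma$ is a known
state on $\C^d$ with $\sigma\succeq\delta I$ for some $\delta>0$, and
$\Delta=\rho-\sigma$. Throughout Section~\ref{sec:smoothed}, implied constants
may depend on $\gamma$.

\subsection{A smoothed infidelity}\label{sec:statistic}

\begin{definition}
For a parameter $\ell\in(0,1)$, let
\[
 \theta=\frac{4\ell}{(1+\ell)^2},\qquad
 \kappa=\frac\theta{1-\theta}=\frac{4\ell}{(1-\ell)^2},\qquad
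 \rho_\theta=\theta\rho+(1-\theta)\sigma .
\]
The \emph{smoothed infidelity} is
$S=\bigl(1-\Fid(\rho_\theta,\sigma)\bigr)/\theta$.
\end{definition}

As $\ell\to1$, $S$ tends to the infidelity. As $\ell\to0$, $S/\theta$ tends to
one eighth of the Bures $\chi^2$-divergence. Smaller values of $\ell$ will make
$S$ cheaper to estimate, and the next proposition allows us to take
$\ell\approx\eta/\eps$.

\begin{proposition}\label{prop:compare}
$\ell\,(1-\Fid(\rho,\sigma))\le S\le1-\Fid(\rho,\sigma)$.
\end{proposition}

\begin{proof}
The upper bound is concavity of fidelity. For the lower bound, take an optimal
measurement in Fact~\ref{fact:FC}, with outcome distributions $p$ and $q$. On
$\rho_\theta$ it has outcome distribution $p'=\theta p+(1-\theta)q$. Since
$\sqrt{p'_i}\le\sqrt{p_i}+\sqrt{1-\theta}\sqrt{q_i}$,
\[
 \bigl|\sqrt{p'_i}-\sqrt{q_i}\bigr|
 =\frac{\theta|p_i-q_i|}{\sqrt{p'_i}+\sqrt{q_i}}
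 \ge\frac{\theta}{1+\sqrt{1-\theta}}\,\bigl|\sqrt{p_i}-\sqrt{q_i}\bigr|.
\]
Now square, sum over $i$, apply Fact~\ref{fact:FC} to $\rho_\theta$ and
$\sigma$, and use $\theta/(1+\sqrt{1-\theta})^2=\ell$.
\end{proof}

Next we write $S$ as an integral of nonnegative terms. For $t>0$, define the
commuting positive matrices
\[
 T=t^2\sigma^{-1},\qquad
 Q=(\sigma+T)^{-1}=\frac{\sigma}{\sigma^2+t^2},\qquad
 W=QTQ=\frac{t^2\sigma}{(\sigma^2+t^2)^2},\qquad
 V=\sqrt{\kappa Q},
\]
and also
\[
 M=V(\rho+T)V,\qquad J=(I+M)^{-1/2}V\Delta W^{1/2}.
\]
We suppress their dependence on $t$. All integrals in $t$ are over
$(0,\infty)$. Note that $\int W\,dt=\frac\pi4I$.

\begin{proposition}\label{prop:integral}
$\displaystyle S=\frac2\pi\int\tr\bigl(W\Delta V(I+M)^{-1}V\Delta\bigr)\,dt
=\frac2\pi\int\hs J^2\,dt.$
\end{proposition}

\begin{proof}
Apply $\sqrt a=\frac2\pi\int\bigl(1-\frac{t^2}{a+t^2}\bigr)dt$ to the
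eigenvalues of $\sqrt\sigma\tau\sqrt\sigma$. This gives, for any state $\tau$,
\[
 \Fid(\tau,\sigma)=\frac2\pi\int\Bigl(d-\tr\bigl(T(\tau+T)^{-1}\bigr)\Bigr)dt.
\]
Subtract the case $\tau=\rho_\theta$ from the case $\tau=\sigma$, and use the
resolvent identity
\[
 (\rho_\theta+T)^{-1}-Q
 =-\theta\,Q\Delta Q+\theta^2\,Q\Delta(\rho_\theta+T)^{-1}\Delta Q.
\]
The linear term contributes a multiple of
$\int\tr(W\Delta)\,dt=\frac\pi4\tr\Delta=0$. Hence
\[
 1-\Fid(\rho_\theta,\sigma)
 =\frac{2\theta^2}\pi\int\tr\bigl(W\Delta(\rho_\theta+T)^{-1}\Delta\bigr)\,dt.
\]
Finally, $\rho_\theta+T=(1-\theta)(\sigma+T)+\theta(\rho+T)$. Therefore
$V(\rho_\theta+T)V=\theta(I+M)$, which means that
$(\rho_\theta+T)^{-1}=\theta^{-1}V(I+M)^{-1}V$.
\end{proof}

Because of this positivity, a multiplicative approximation to $1/(1+x)$ on
$[0,\infty)$ yields a multiplicative approximation to $S$. We use a slowly
growing entire function. Fix $\alpha=\alpha(\gamma)>0$ with
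$(\alpha/\sinh\alpha)^4\le\gamma/4$, and let
\[
 \varphi(z)=\left(\frac{\sin(\alpha\sqrt z)}{\sqrt z\,\sinh\alpha}\right)^4,
 \qquad g(z)=\frac{1-\varphi(z)}{1+z}.
\]
The function $\varphi$ is entire and $\varphi(-1)=1$, so $g$ is entire too. For
$x\ge0$ we have $0\le\varphi(x)\le\gamma/4$, and thus
\begin{equation}\label{eq:g}
 \frac{1-\gamma/4}{1+x}\le g(x)\le\frac1{1+x}.
\end{equation}

\begin{definition}
For $X\in\C^{d\times d}$, let
\[
 f(X)=\frac2\pi\int
 \tr\Bigl(W(X-\sigma)\,V\,g\bigl(V(X+T)V\bigr)\,V\,(X-\sigma)\Bigr)dt.
\]
\end{definition}

We have $\|V\|^2\le\kappa/\delta$, $\|VTV\|\le\kappa$ and
$\int\|W\|\,dt<\infty$. So the integral converges locally uniformly in $X$, and
$f$ is entire. Since $g$ has real Taylor coefficients and grows at most
exponentially, $f$ satisfies the hypotheses of
Proposition~\ref{prop:estimator}. Let $\widehat f$ be the resulting estimator.
By Proposition~\ref{prop:integral} and~\eqref{eq:g},
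\begin{equation}\label{eq:mean}
 (1-\gamma/4)\,S\le\E\widehat f\le S.
\end{equation}

\subsection{Analyzing the variance}\label{sec:variance}

Our variance bound depends on $\rho$ only through $S$ and the quantity
\[
 \nu=d+\tr(\sigma^{-1}\rho).
\]
We begin with some elementary estimates. Let $b=\hs{M^{1/2}V}$, which is a
function of $t$.

\begin{proposition}\label{prop:elementary}
For all $t$, we have $\|V\|^2\le\kappa/\delta$, $\|W\|\le1/\delta$ and
$b^2\le\kappa^2\nu/\delta$. Moreover,
\[
 \int b^2\,dt\le\kappa^2\nu,\qquad
 \int\tr(\rho W^2)\,dt\le\nu,\qquad
 \int\tr(\rho W)\,\|V\|^2\,dt\le\kappa\nu.
\]
\end{proposition}

\begin{proof}
We have $b^2=\tr(V^2M)=\kappa^2(\tr(Q^2\rho)+\tr W)$. The pointwise bounds
follow from $Q,W\preceq\sigma^{-1}\preceq I/\delta$. For the first integral, use
$\int Q^2\,dt=\frac\pi4\sigma^{-1}$ and $\int W\,dt=\frac\pi4I$. For the second,
use $W^2\preceq\sigma^{-1}W$. For the third, use $\|V\|^2\le\kappa/(2t)$ and
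$\int(W/t)\,dt=\frac12\sigma^{-1}$.
\end{proof}

We expand $g$ around $M$ with a contour integral. For $y\ge2$, let $\Gamma_y$
be the parabola $\{(u+iy)^2:u\in\R\}$, oriented positively around the region
that contains $[-1,\infty)$. For $z\in\Gamma_y$, write $R=(zI-M)^{-1}$.

\begin{proposition}\label{prop:contour}
For $z\in\Gamma_y$, we have $|1+z|\ge3$ and
\begin{equation}\label{eq:resolvent}
 \|R\|\le y^{-2},\quad \|M^{1/2}R\|\le y^{-1},\quad
 \|(I+M)^{1/2}R\|\le1,\quad \|(I+M)R\|\le|1+z|.
\end{equation}
For every $y\ge2$ and $m\ge0$, the part of $g(M+E)$ of degree $m$ in the matrix
$E$ equals
\begin{equation}\label{eq:contour}
 -\frac1{2\pi i}\int_{\Gamma_y}\frac{\varphi(z)}{1+z}\,R(ER)^m\,dz.
\end{equation}
Finally, $\int_{\Gamma_y}|\varphi(z)|\,|dz|=O(e^{4\alpha y})$.
\end{proposition}

\begin{proof}
Write $z=\zeta^2$ with $\zeta=u+iy$. Then
$|1+z|=|\zeta-i|\,|\zeta+i|\ge y^2-1\ge3$. For $x\ge0$, both of
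$|\zeta\pm\sqrt x|$ are at least $y$, and one of them is at least $\sqrt x$.
Hence $|z-x|\ge y\max\{y,\sqrt x\}$. As $M\succeq0$, this gives the first three
bounds in~\eqref{eq:resolvent}. The fourth follows from $(I+M)R=(1+z)R-I$.

On and inside $\Gamma_y$, we have $|\varphi(z)|=O(e^{4\alpha y}|z|^{-2})$. Since
$|dz|=2|\zeta|\,du$, this proves the last claim. It also shows that $g$ decays
like $1/|z|$ in this region. So Cauchy's formula
\[
 g(M+E)=\frac1{2\pi i}\int_{\Gamma_y}g(z)\,(zI-M-E)^{-1}\,dz
\]
holds for small $E$. The rational function $(1+z)^{-1}(zI-M-E)^{-1}$ decays like
$|z|^{-2}$ and has all its poles inside $\Gamma_y$, so its integral is zero. We
may therefore replace $g(z)$ by $-\varphi(z)/(1+z)$. Expanding
$(zI-M-E)^{-1}=\sum_mR(ER)^m$ gives~\eqref{eq:contour}.
\end{proof}

Set $Z=VRV$ and $A=\sqrt\rho\,Z$.

\begin{proposition}\label{prop:blocks}
For $z\in\Gamma_y$,
\begin{align*}
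 \hs A&\le b/y^2, & \hs{A\Delta W^{1/2}}&\le|1+z|\,\hs J,\\
 \|A\|&\le\|V\|/y, & \hs{W^{1/2}\Delta Z}&\le\|V\|\,\hs J.
\end{align*}
\end{proposition}

\begin{proof}
Since $V\rho V\preceq M$, replacing a leftmost factor $\sqrt\rho\,V$ by
$M^{1/2}$ cannot decrease either norm. This replacement turns $A$ into
$M^{1/2}RV=RM^{1/2}V$, and it turns $A\Delta W^{1/2}$ into
$M^{1/2}R(I+M)^{1/2}J$. Also, $W^{1/2}\Delta Z=J^\dagger(I+M)^{1/2}RV$. All four
bounds now follow from~\eqref{eq:resolvent}.
\end{proof}

We can now bound the variance.

\begin{theorem}\label{thm:variance}
Assume $n\ge\kappa/\delta$, and let $\omega=\kappa^2\nu/(\delta n)$. For a
constant $C$ depending only on $\gamma$,
\[
 \sd\widehat f\le Ce^{C\omega^{1/4}}\left(
 S\sqrt{\frac\kappa{\delta n}}+\sqrt{\frac{S(1+\kappa\nu)}n}
 +\frac\kappa n\sqrt{\frac{S\nu}\delta}+\frac{\kappa\nu}n\right).
\]
\end{theorem}

\begin{proof}
We split $f(\rho+X)-f(\rho)$ into homogeneous terms. Define the \emph{cost} of
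a term of degree $k$ to be $n^{-k/2}$ times its $L^2$ norm at $X=G\sqrt\rho$. By
Proposition~\ref{prop:estimator} and the triangle inequality,
$\sd\widehat f$ is at most the total cost.

\medskip\noindent\emph{The terms.}
We have
\[
 f(\rho+X)=\frac2\pi\int
 \tr\bigl(W(\Delta+X)\,V\,g(M+VXV)\,V\,(\Delta+X)\bigr)\,dt.
\]
Take the degree-$m$ part of $g$, using~\eqref{eq:contour}, and choose $\Delta$
or $X$ from each of the two outer factors. At $X=G\sqrt\rho$ we have
$VR(VXVR)^mV=Z(GA)^m$. By cyclicity of the trace, each nonconstant term is
therefore a fixed constant times
\begin{equation}\label{eq:term}
 \int\!\!\int_{\Gamma_y}\frac{\varphi(z)}{1+z}\,
 \tr\bigl((GA)^jGB\bigr)\,dz\,dt.
\end{equation}
This term has degree $j+1$. The table below lists $j$ and $B$ for the four
families of terms. Its last column comes from Proposition~\ref{prop:blocks}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|l}
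 \text{family}&\text{outer factors}&j&B&\text{bound on }\hs B\\\hline
 1&\Delta,\Delta\ \ (m\ge1)&m-1&A\Delta W\Delta Z&|1+z|\,\|V\|\,\hs J^2\\
 2&\Delta,X&m&\sqrt\rho\,W\Delta Z&\tr(\rho W)^{1/2}\,\|V\|\,\hs J\\
 3&X,\Delta&m&A\Delta W&|1+z|\,\|W\|^{1/2}\,\hs J\\
 4&X,X&m+1&\sqrt\rho\,W&\tr(\rho W^2)^{1/2}
\end{array}
\]
We postpone the term $m=0$ of family~3 to the end of the proof.

\medskip\noindent\emph{Choosing the contours.}
Put $p=j$ in families 1 and 2, and $p=j-1$ in families 3 and 4. In each family,
$p$ then ranges over the nonnegative integers. For the term with index $p$, take
$y=p+2$, so that $j+1\le y$. By Propositions~\ref{prop:elementary}
and~\ref{prop:blocks}, each factor in Lemma~\ref{lem:wick} satisfies
\[
 \hs A^2+i\|A\|^2\le\frac{\kappa^2\nu}{\delta y^4}+\frac\kappa{\delta y}
 \le n\left(\frac\omega{y^4}+\frac1y\right).
\]
We use this bound for $p$ of the factors. In families 3 and 4 there is one more
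factor, which we take to be the one with $i=1$. We bound it by
$2\hs A^2\le2b^2$.

Now apply Minkowski's inequality to~\eqref{eq:term}. The denominator $1+z$
cancels any factor $|1+z|$ from the table, so the integral over $z$ contributes
$O(e^{4\alpha y})$. In every family, summing over $p$ produces the factor
\[
 \Lambda=\sum_{p\ge0}\sqrt y\,e^{4\alpha y}
 \left(\frac\omega{y^4}+\frac1y\right)^{p/2},\qquad y=p+2.
\]
Since $y^{2p}\ge(2p)!/4^p$, there is a constant $C'$ for which
\[
 \Lambda\le C'\sum_{p\ge0}
 \left(\frac{(C'\omega^{1/4})^{2p}}{(2p)!}+\frac{(C')^p}{(p+2)^{p/2}}\right)
 =O\bigl(e^{C'\omega^{1/4}}\bigr).
\]

\medskip\noindent\emph{Integrating over $t$.}
The total costs of the four families are at most $O(\Lambda)$ times the
following quantities, respectively. We bound them using Cauchy--Schwarz and
Propositions~\ref{prop:integral} and~\ref{prop:elementary}:
\begin{align*}
 n^{-1/2}\int\|V\|\,\hs J^2\,dt&=O\bigl(S\sqrt{\kappa/(\delta n)}\bigr),\\
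 n^{-1/2}\int\tr(\rho W)^{1/2}\,\|V\|\,\hs J\,dt&=O\bigl(\sqrt{S\kappa\nu/n}\bigr),\\
 n^{-1}\int b\,\|W\|^{1/2}\,\hs J\,dt&=O\bigl((\kappa/n)\sqrt{S\nu/\delta}\bigr),\\
 n^{-1}\int b\,\tr(\rho W^2)^{1/2}\,dt&=O(\kappa\nu/n).
\end{align*}

\medskip\noindent\emph{The postponed term.}
Here we integrate over $t$ before taking norms. The term equals $\tr(GB_*)$,
where
\[
 B_*=\frac2\pi\int\sqrt\rho\,V\,g(M)\,(I+M)^{1/2}\,J\,W^{1/2}\,dt,
\]
and its $L^2$ norm is $\hs{B_*}$. By~\eqref{eq:g} and $V\rho V\preceq M$, the
matrix $\sqrt\rho\,Vg(M)(I+M)^{1/2}$ has operator norm at most $1$. So for every
$H$ with $\hs H=1$,
\[
 |\tr(H^\dagger B_*)|\le\frac2\pi\int\hs J\,\hs{HW^{1/2}}\,dt
 \le\frac2\pi\sqrt{\frac{\pi S}2}\sqrt{\frac\pi4}\le\sqrt S,
\]
where we used $\int W\,dt=\frac\pi4I$. This term therefore costs at most
$\sqrt{S/n}$.
\end{proof}

\subsection{Consequences for testing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
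The algorithm has three steps.

\medskip\noindent\emph{Step 1: preprocessing.}
Let $\Pi$ project onto the support of $\sigma$. Apply the channel
$X\mapsto\Pi X\Pi\oplus\tr((I-\Pi)X)$, whose output has dimension $d\le r+1$.
The fidelity is unchanged, because it depends on $\rho$ only through
$\Pi\rho\Pi$.

Next apply the channel $X\mapsto(1-c\eps)X+c\eps\tr(X)I/d$, where
$c=(\gamma/16)^2$. It moves every state by at most $\sqrt{2c\eps}$ in Bures
distance. Thus a Bures distance greater than $\sqrt{2\eps}$ remains greater than
$(1-\gamma/8)\sqrt{2\eps}$.

From now on, $\rho$ and $\sigma$ denote the states after both channels. We have
$\sigma\succeq\delta I$ with $\delta=c\eps/d$. The infidelity is at most $\eta$
in the close case, and more than $(1-\gamma/4)\eps$ in the far case.

\medskip\noindent\emph{Step 2: checking that $\nu=O(d)$.}
Let $U=\tr(\sigma^{-1}\rho)$, and work in a basis where
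$\sigma=\operatorname{diag}(\beta_1,\dots,\beta_d)$. We have
$\rho_{ii}\le2\beta_i+2(\sqrt{\rho_{ii}}-\sqrt{\beta_i})^2$. In the close case,
Fact~\ref{fact:FC} then gives
\[
 U\le U_0:=2d+4\eps/\delta=O(d).
\]
Measure the observable $\sigma^{-1}$ on each of $n_0=\lceil25/\eps\rceil$
copies, and output ``far'' if the average exceeds $2U_0$. The average has mean
$U$ and variance at most $U/(\delta n_0)$. By Chebyshev's inequality, a state
with $U\le U_0$ is rejected with probability at most
$1/(\delta n_0U_0)\le.01$. Likewise, a state with $U>4U_0$ passes with
probability at most $.01$. It remains to handle states with $U\le4U_0$, for
which $d\le\nu=O(d)$.

\medskip\noindent\emph{Step 3: estimating $S$.}
Choose
\[
 \ell=\frac{\max\{\eta/\eps,\ (1-\gamma)/d\}}{1-3\gamma/4}.
\]
Then $(1-\gamma)/d\le\ell\le1-\gamma/4$. Hence $\kappa=\Theta(\ell)$ and
$\kappa\nu=\Omega(1)$. Put $x=\ell^2d$, and compute $\widehat f$ on fresh copies
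with
\[
 n=\lambda d/\eps,\qquad\lambda=C_2\Psi(x),
\]
where $C_2$ is a large constant. Output ``close'' if and only if
$\widehat f\le(1-5\gamma/8)\ell\eps$.

Let $\overline S=\max\{S,\ell\eps\}$. For large $C_2$ we have
$n\ge\kappa/\delta$, so Theorem~\ref{thm:variance} applies, with
$\omega=O(x/\lambda)$. Up to constants, its four terms are at most
\[
 S\sqrt{\ell/\lambda},\qquad\sqrt{S\ell\eps/\lambda},\qquad
 \ell\sqrt{S\eps}/\lambda,\qquad\ell\eps/\lambda.
\]
Each of these is at most $\overline S/\sqrt\lambda$. So, for a constant $C_1$
that does not depend on $C_2$,
\[
 \sd\widehat f\le C_1\exp\bigl(C_1(x/\lambda)^{1/4}\bigr)\,
 \overline S/\sqrt\lambda .
\]
We have $(x/\lambda)^{1/4}\le C_2^{-1/4}\log(e+x)$. Once $C_2\ge(4C_1)^4$, the
exponential is therefore at most $(e+x)^{1/4}$. On the other hand,
$\Psi(x)=\Omega(\sqrt{e+x})$. Taking $C_2$ large enough gives
$\sd\widehat f\le\gamma\overline S/80$. Then, with probability at least $.99$,
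\[
 |\widehat f-\E\widehat f|<\gamma\overline S/8.
\]

Suppose this event occurs. In the close case, Proposition~\ref{prop:compare}
and~\eqref{eq:mean} give
$\E\widehat f\le S\le\eta\le(1-3\gamma/4)\ell\eps$. Thus $\overline S=\ell\eps$
and the output is ``close''. In the far case, Proposition~\ref{prop:compare}
gives $S\ge(1-\gamma/4)\ell\eps$, and hence $S\ge(1-\gamma/4)\overline S$.
By~\eqref{eq:mean}, $\E\widehat f\ge(1-\gamma/2)\overline S$. Thus
$\widehat f>(1-5\gamma/8)\overline S$ and the output is ``far''.

To bound the number of copies, stop if the Poisson variable exceeds $100n$.
This has probability at most $.01$. Since $x=O(1+r\eta^2/\eps^2)$, the total
number of copies is $O((r/\eps)\Psi(r\eta^2/\eps^2))$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The hard state $\sigma$ has one large eigenvalue and $r-1$ equal eigenvalues of
order $\eps/r$. In the close case, a few of the small eigenvalues increase a
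great deal. In the far case, a constant fraction of them double. We arrange for
the two kinds of perturbation to have the same low-order moments, and then hide
the eigenbasis. The notation in this section is independent of
Section~\ref{sec:smoothed}.

\subsection{Two distributions with matching moments}

\begin{lemma}\label{lem:priors}
Let $K\ge1$ be an integer, let $L\ge10$, and put $Y=LK^2$. There are probability
distributions $\mu_0$ on $[0,Y]$ and $\mu_1$ on $[-1,Y]$ such that:
\begin{enumerate}
\item their moments of orders $1,\dots,K+1$ agree;
\item their common mean is at most $20/L$, and their common second moment is at
most $4K$;
\item $\mu_1(\{1\})\ge1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(z)=T_K(1-2z/Y)$, where $T_K$ is the Chebyshev polynomial of degree $K$.
The zeros of $q$ are $z_j=Y\sin^2(\vartheta_j/2)$, where
$\vartheta_j=(2j-1)\pi/(2K)$ and $j\in[K]$. They satisfy
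\[
 z_j\ge\frac{Lj^2}4>2,\qquad
 |q'(z_j)|=\frac{2K}{Y\sin\vartheta_j}\ge\frac1{\sqrt{Lz_j}}.
\]
The polynomial $P(z)=z(z^2-1)q(z)$ has $K+3$ simple zeros. Let $w$ be the signed
measure that gives weight $1/P'(z)$ to each zero $z$. By Lagrange interpolation,
$w$ annihilates all polynomials of degree at most $K+1$.

Since $q(0)=1$, $q(-1)>0$ and $0<q(1)\le1$, we have $w(0)=-1$, $w(-1)>0$ and
$w(1)\ge1/2$. Also, $|w(z_j)|\le2\sqrt L\,z_j^{-5/2}$. It follows that
\[
 \sum_j|w(z_j)|\le\frac{64}{L^2}\sum_jj^{-5}\le1,\qquad
 \sum_jz_j|w(z_j)|\le\frac{16}L\sum_jj^{-3}\le\frac{20}L,
\]
and that $\sum_jz_j^2|w(z_j)|\le4\sum_jj^{-1}\le4K$.

The negative and positive parts of $w$ have equal mass. The negative part is
supported on $0$ and some of the $z_j$, so this mass lies in $[1,2]$. Let
$\mu_0$ and $\mu_1$ be the normalized negative and positive parts. All three
claims follow.
\end{proof}

\subsection{Hiding one eigenvalue}

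For a nonzero matrix $\xi\succeq0$, not necessarily of trace one, define the
state
\[
 \mathcal P_n(\xi)=\bigoplus_{N\ge0}e^{-n\tr\xi}\,\frac{n^N}{N!}\,\xi^{\otimes N}.
\]
It describes $\Poi(n\tr\xi)$ copies of $\xi/\tr\xi$.

\begin{lemma}\label{lem:one}
Let $v$ be a Haar-random unit vector in $\C^p$ and let $\beta>0$. For
$a\in\{0,1\}$, put
\[
 \Xi_a=\E_{y\sim\mu_a}\E_v\,\mathcal P_n\bigl(\beta(I+y\,vv^\dagger)\bigr).
\]
If $n\beta Y^2/p\le1/4$, then $\|\Xi_0-\Xi_1\|_1\le3\cdot2^{-K}/L^2$.
\end{lemma}

\begin{proof}
Let $\Xi=\mathcal P_n(\beta I)$, which is a scalar on each direct summand.
Summing over $N$ gives
\[
 \tr\bigl(\mathcal P_n(\xi)\,\Xi^{-1}\,\mathcal P_n(\xi')\bigr)
 =\exp\Bigl(\frac n\beta\tr\bigl((\xi-\beta I)(\xi'-\beta I)\bigr)\Bigr).
\]
For the matrices associated with $(y,v)$ and $(y',v')$, the right side is
$\exp(n\beta yy'|\langle v,v'\rangle|^2)$. For independent $v$ and $v'$,
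\[
 \E|\langle v,v'\rangle|^{2k}=\frac{k!}{p(p+1)\cdots(p+k-1)}\le\frac{k!}{p^k}.
\]
Let $D_k$ be the difference between the $k$th moments of $\mu_0$ and $\mu_1$. By
Cauchy--Schwarz and the power series of the exponential,
\[
 \|\Xi_0-\Xi_1\|_1^2
 \le\tr\bigl((\Xi_0-\Xi_1)\,\Xi^{-1}(\Xi_0-\Xi_1)\bigr)
 \le\sum_{k\ge0}(n\beta/p)^kD_k^2.
\]
Lemma~\ref{lem:priors} gives $D_k=0$ for $k\le K+1$, and $|D_k|\le8KY^{k-2}$ for
larger $k$. The sum is therefore at most
\[
 64K^2Y^{-4}\sum_{k\ge K+2}4^{-k}\le9\cdot4^{-K}/L^4.\qedhere
\]
\end{proof}

\subsection{Consequences for testing}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The states in Theorem~\ref{thm:OW} have infidelity at least $\beta^2/2$ with
$I/d$. Taking $\beta=2\sqrt\eps$ and $d=2\lfloor r/2\rfloor$ gives a lower bound
of $\Omega(r/\eps)$. So we may assume that $x=r\eta^2/\eps^2$ exceeds a large
universal constant. In particular, $r$ is large and $\eta>0$.

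\medskip\noindent\emph{The construction.}
Set
\[
 m=r-1,\quad h=\lfloor m/2\rfloor,\quad\beta=\frac{800\eps}m,\quad
 L=\frac{80000\eps}\eta,\quad K=\lceil\log_2(10x)\rceil,
\]
and let $\sigma=(1-\beta m)\oplus\beta I_m$. Note that $\beta m\le1/2$. In
ensemble $a\in\{0,1\}$, draw $y_1,\dots,y_h$ independently from $\mu_a$, draw a
Haar-random $m\times m$ unitary $U$, and put
\[
 \xi=(1-\beta m)\oplus
 \beta\,U\operatorname{diag}(1+y_1,\dots,1+y_h,1,\dots,1)\,U^\dagger,
 \qquad\rho=\xi/\tr\xi.
\]
The state $\rho$ commutes with $\sigma$, and $\tr\xi\ge1/2$.

\medskip\noindent\emph{Ensemble 0 is close.}
Here $\xi\succeq\sigma$, so
\[
 \Fid(\rho,\sigma)\ge(\tr\xi)^{-1/2}\ge1-\frac\beta2\sum_iy_i.
\]
The expected infidelity is thus at most $5\beta m/L=\eta/20$. By Markov's
inequality, the infidelity is at most $\eta$ with probability at least $.95$.

\medskip\noindent\emph{Ensemble 1 is far.}
Since $m$ is large, with probability at least $.95$ at least $m/20$ of the $y_i$
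equal $1$. In addition, at least $m/2$ of the small eigenvalues are unperturbed.
Writing $u=(\tr\xi)^{-1/2}$, we then have
\[
 2(1-\Fid(\rho,\sigma))
 \ge\frac{\beta m}{20}\Bigl((u-1)^2+(\sqrt2\,u-1)^2\Bigr)
 \ge40\eps\cdot\frac{(\sqrt2-1)^2}3>2\eps.
\]
The middle inequality comes from minimizing over $u$.

\medskip\noindent\emph{The ensembles are hard to distinguish.}
Let $p=m-h+1$, and suppose that $n\beta Y^2/p\le1/4$. Change the distributions
of $y_1,\dots,y_h$ from $\mu_0$ to $\mu_1$, one at a time.

Consider the step that changes $y_i$. Before the rotation by $U$, the coordinate
carrying $y_i$ and the $m-h$ unperturbed coordinates form a block $\xi'$ of
dimension $p$. The remaining block $\xi''$ is independent of $y_i$. Given
$\mathcal P_n(\xi')$, one can produce $\mathcal P_n(\xi'\oplus\xi'')$ by
preparing $\mathcal P_n(\xi'')$ and shuffling all the registers uniformly. One
can then apply the same Haar-random unitary $1\oplus U$ to every register. By
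invariance of Haar measure, first conjugating $\xi'$ by a Haar-random
$p\times p$ unitary does not change the averaged output.

It follows that the averaged states $\E\mathcal P_n(\xi)$ before and after this
step are the images of $\Xi_0$ and $\Xi_1$ under a single channel. By
Lemma~\ref{lem:one} and the triangle inequality, the averaged states of the two
ensembles differ in trace norm by at most
\begin{equation}\label{eq:hybrid}
 3h\,2^{-K}/L^2\le x\,2^{-K}\le1/10.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Suppose that an algorithm $(\eta,\eps)$-certifies $\sigma$ with $n_0\ge1$
copies, and let $n=200n_0$. The number of copies of $\rho$ in
$\mathcal P_n(\xi)$ is Poisson with mean at least $100n_0$. By Chebyshev's
inequality, it is less than $n_0$ with probability at most $.02$. Run the
algorithm on the first $n_0$ copies whenever they are available. The
probability of ``close'' is at least $2/3-.07$ in ensemble 0, and at most
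$1/3+.07$ in ensemble 1. This is incompatible with~\eqref{eq:hybrid}, so we must
have $n\beta Y^2/p>1/4$. That is,
\[
 n_0>\frac p{800\,\beta L^2K^4}
 =\Omega\left(\frac{r^2\eta^2}{\eps^3\log^4(e+x)}\right)
 =\Omega\Bigl(\frac r\eps\,\Psi(x)\Bigr).\qedhere
\]
\end{proof}

\end{document}
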